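\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Paths of weight $O(k\log k)$ in 3-connected planar and $K_{3,t}$-minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{weight} of a path in a graph is the sum of the degrees of its vertices.
Kotzig proved that every 3-connected planar graph has an edge of weight at most 13.
More generally, Fabrici and Jendrol' proved that there is a least number $w(k)$ such that every 3-connected planar graph with a path on $k$ vertices has such a path of weight at most $w(k)$.
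The order of growth of $w(k)$ has been open since the late 1990s, with a lower bound of order $k\log k$ and an upper bound of order $k^2$.
We determine this order by showing that $\frac32k\log_2k\le w(k)\le 3k\log_2k+O(k)$.
The same bounds hold on every fixed surface.
We also show that a 3-connected graph with no $K_{3,t}$-minor that has a path on $k$ vertices has one whose $j$th largest degree is $O_t(k/j)$ for all $j$ simultaneously.
Up to the constant factor, this is best possible for every $j$.
\end{abstract}

\section{Introduction}

A \emph{$k$-path} is a path on $k$ vertices.
The \emph{weight} of a subgraph $H$ of a graph $G$ is the sum of the degrees in $G$ of the vertices of $H$.
For a class $\mathcal G$ of graphs, let $w(k,\mathcal G)$ be the least number $w$ such that every graph in $\mathcal G$ containing a $k$-path contains a $k$-path of weight at most $w$.
We say that the $k$-path is \emph{light} in $\mathcal G$ if such a number exists.
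When $\mathcal G$ is the class of 3-connected planar graphs, we write $w(k)$.
Euler's formula and the icosahedron give $w(1)=5$.
The connectivity assumption matters for longer paths, since every edge of $K_{2,n}$ has weight $n+2$.

Finding subgraphs of small weight is a classical part of the structure theory of planar graphs; see the survey by Jendrol' and Voss~\cite{JV}.
Fabrici and Jendrol'~\cite{FJ97} proved that all paths are light in the class of 3-connected planar graphs, and that no other connected planar graph has the analogous property.

\begin{theorem}[Fabrici and Jendrol'~\cite{FJ97}]\label{thm:FJ}
If a 3-connected planar graph contains a $k$-path, then it contains a $k$-path whose vertices all have degree at most $5k$.
\end{theorem}

Hence $w(k)\le5k^2$.
The bound $5k$ is sharp, but it does not say how many vertices of the path must have large degree.
Theorem~\ref{thm:known} collects the best previous results on $w(k)$ that we know of.

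\begin{theorem}\label{thm:known}
The function $w(k)$ satisfies the following:
\begin{itemize}
\item[-] $w(2)=13$ (Kotzig~\cite{Kotzig}).
\item[-] $w(3)=21$ (Ando, Iwasaki, Kaneko~\cite{AIK}).
\item[-] $w(k)\ge k\log_2k$ (Fabrici and Jendrol'~\cite{FJ98}; see also~\cite{JV}).
\item[-] $w(k)\le\frac32k^2+O(k)$ (Fabrici, Harant, Jendrol'~\cite{FHJ}).
\end{itemize}
\end{theorem}

The last two bounds leave the following problem open.

\begin{problem}[see~\cite{FHJ,JV}]\label{prob:main}
Determine the order of growth of $w(k)$.
\end{problem}

Linear bounds are known when the graph has a cycle through a constant fraction of its vertices.
Without such a cycle, the known bound is quadratic even for triangulations.

\begin{theorem}\label{thm:special}
A 3-connected planar graph $G$ on $n$ vertices that contains a $k$-path contains one of weight at most:
\begin{itemize}
\item[-] $6k-1$, if $G$ is 4-connected (Mohar~\cite{Mohar}).
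\item[-] $(3/\sigma+3)k$, if $\sigma>0$ and $G$ has a cycle of length at least $\max\{k,\sigma n\}$ (Fabrici, Harant, Jendrol'~\cite{FHJ}).
\item[-] $k^2+13k$, if $G$ is a triangulation (Fabrici, Harant, Jendrol'~\cite{FHJ}).
\end{itemize}
\end{theorem}

There are several related lines of work.
Enomoto and Ota~\cite{EO} obtained the bound $8k-1$ when the path may be replaced by any connected subgraph on $k$ vertices.
Jendrol' and Voss extended Theorem~\ref{thm:FJ} to polyhedral maps on other surfaces (see~\cite{JVsurf}), and Harant and Jendrol'~\cite{HJ} studied paths of small weight under arbitrary vertex weights.

Theorem~\ref{thm:main} states our results.
Its first part controls the whole degree sequence of the path.

\begin{theorem}\label{thm:main}
For all integers $t\ge3$ and $g\ge0$, there are constants $c_t$ and $c'_g$ such that the following hold for every $k\ge1$.
\begin{itemize}
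\item[(a)] If a 3-connected graph with no $K_{3,t}$-minor contains a $k$-path, then it contains a $k$-path whose $j$th largest degree is at most $c_tk/j$ for every $j\in\{1,\dots,k\}$.
\item[(b)] If a 3-connected graph of Euler genus at most $g$ contains a $k$-path, then it contains a $k$-path of weight at most $3k\log_2k+c'_gk$.
\item[(c)] Every closed surface has arbitrarily large 3-connected triangulations that contain a $k$-path and in which every $k$-path has weight at least $\frac32k\log_2k$ and has $j$th largest degree at least $\frac{3k}{4j}$ for every $j\in\{1,\dots,k\}$.
\end{itemize}
\end{theorem}

Parts (b) and (c) settle Problem~\ref{prob:main} and locate the leading constant within a factor of two.

\begin{corollary}\label{cor:planar}
We have $\frac32k\log_2k\le w(k)\le3k\log_2k+O(k)$.
In particular, $w(k)=\Theta(k\log k)$.
\end{corollary}

The path in part (a) has weight at most $c_tk(1+\ln k)$.
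On the other hand, $K_{3,n}$ is 3-connected for $n\ge3$ and each of its edges has weight $n+3$.
Thus part (a) covers every minor-closed class in which a result of this type is possible.

\begin{corollary}\label{cor:classes}
Let $\mathcal G$ consist of the 3-connected members of a minor-closed class.
All paths are light in $\mathcal G$ if and only if $K_{3,t}\notin\mathcal G$ for some $t\ge3$, and in that case $w(k,\mathcal G)=O(k\log k)$.
\end{corollary}

Each part of Theorem~\ref{thm:main} has its own section.
Section~\ref{sec:minor} treats graphs with no $K_{3,t}$-minor (see Theorem~\ref{thm:minor}).
Section~\ref{sec:genus} builds on that result to treat graphs on surfaces (see Theorem~\ref{thm:genus}), and Section~\ref{sec:lower} gives the lower bounds (see Theorem~\ref{thm:lower}).
The tools shared by the two upper bounds are developed in Sections~\ref{sec:overview} and~\ref{sec:config}.

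\subsection{Preliminaries and Notation}

All graphs are finite and simple, and we follow~\cite{MT} for graphs on surfaces.
We write $d(v)$ for the degree of $v$ in the ambient graph $G$.

Let $P$ be a path.
A \emph{segment} is a nonempty subpath of $P$.
We identify a segment $I$ with its vertex set, so $|I|$ is its number of vertices.
For $x,y\in V(P)$, let $\dist(x,y)$ be the number of edges of $P$ between $x$ and $y$; distances are always measured along $P$.
The \emph{span} of a set $X\subseteq V(P)$, denoted $\spn(X)$, is the largest distance between two vertices of $X$, and is $0$ if $|X|\le1$.

We use the following four standard results.
\begin{itemize}
\item[-] For every $t$ there is an integer $\rho=\rho(t)\ge1$ such that every $n$-vertex graph with no $K_{3,t}$-minor has at most $\rho n$ edges (Mader~\cite{Mader}).
\item[-] If $pz$ is an edge of a 2-connected graph, then the vertices can be ordered with $p$ first and $z$ last so that every other vertex has both an earlier and a later neighbor (Lempel, Even, Cederbaum~\cite{LEC}). Such an order is called an \emph{$st$-numbering}.
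\item[-] A finite partially ordered set with no antichain of size $r+1$ is a union of $r$ chains (Dilworth~\cite{Dilworth}).
\item[-] Euler genus is minor-monotone and additive over components~\cite[Chapter~4]{MT}. Hence a graph of Euler genus at most $g$ has at most $g$ pairwise vertex-disjoint nonplanar subgraphs.
\end{itemize}

\section{Overview of Method}\label{sec:overview}

The linear bounds in Theorem~\ref{thm:special} come from averaging over the $k$-paths in a long cycle~\cite{FHJ,Mohar}.
The weight of that cycle is bounded by the degree sum of the whole graph.
This bound is too weak in general, since Moon and Moser~\cite{MM} constructed plane triangulations on $n$ vertices whose longest paths have $O(n^{\log_32})$ vertices.
We also average, over the segments of a longest path $P$, but we bound the number of edges leaving $P$ by using the fact that $P$ cannot be lengthened.

\begin{definition}
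Let $P$ be a longest path of $G$.
A \emph{piece} is a component $B$ of $G-V(P)$.
The set of \emph{attachments} $A(B)$ consists of the vertices of $P$ with a neighbor in $B$.
For $X\subseteq V(P)$, let $e(X,B)$ be the number of edges between $X$ and $B$; we write $e(v,B)=e(\{v\},B)$ and $e(B)=e(V(P),B)$.
A piece $B$ \emph{meets} a segment $I$ if $A(B)\cap I\neq\emptyset$, and it is \emph{local} to $I$ if $A(B)\subseteq I$.
For $v\in I$, the \emph{local degree} of $v$ in $I$ is
\[
\ell_I(v)=\sum_{B\text{ local to }I}e(v,B).
\]
We set $\ell(I)=\sum_{v\in I}\ell_I(v)$.
\end{definition}

In Section~\ref{sec:config}, we show that a piece receives many edges from one vertex only if its attachments are far apart.
Thus the edges into a piece can be charged to the edges of $P$ that lie between its attachments.
Among the pieces joining two given segments, only boundedly many send charge to any one edge of those segments, since otherwise they form a $K_{3,t}$-minor.
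Roughly, each of the $\log_2k$ dyadic scales then contributes $O(k)$ to the weight of a segment on $k$ vertices.

In Section~\ref{sec:minor}, we show that a segment $W$ has $O(|W|/D)$ vertices of local degree at least $D$.
We use this twice.
Applied to all of $P$, it lets us find a segment on $k$ vertices whose weight exceeds the sum of its local degrees by only $O(k)$.
Applied to that segment, it bounds the degree sequence.

In Section~\ref{sec:genus}, we estimate the local degrees more precisely.
In the plane, the pieces on one side of a segment do not cross, and their contributions are bounded by a telescoping sum of values of $x\log_2x$.
On a fixed surface, this argument fails for only boundedly many segments at each scale.

\section{Forbidden Configurations}\label{sec:config}

Throughout this section, $t\ge3$, the graph $G$ is 3-connected and has no $K_{3,t}$-minor, and $P$ is a longest path of $G$.
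We rule out two kinds of configurations of pieces: those that give a longer path, and those that give a $K_{3,t}$-minor.

Since $G$ has minimum degree at least three, $P$ has at least four vertices.
Deleting at most two vertices therefore leaves a vertex of $P$, and 3-connectivity gives the following.

\begin{fact}\label{fact:three}
If $K$ is a nonempty subset of $V(G)\setminus V(P)$, then at least three vertices outside $K$ have a neighbor in $K$.
In particular, every piece has at least three attachments.
\end{fact}

\subsection{Detours}

A \emph{detour} is a path with distinct ends on $P$ and no internal vertex on $P$.
Replacing the part of $P$ between these ends by the detour gives another path of $G$, which is no longer than $P$.

\begin{fact}\label{fact:detour}
If a detour from $x$ to $y$ has $q$ internal vertices, then $\dist(x,y)>q$.
\end{fact}

To build long detours, we first find a path through many neighbors of an attachment.
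Chen, Sheppardson, Yu, and Zang~\cite{CSYZ} used long paths in 2-connected graphs with no $K_{2,t}$-minor to study the circumference of graphs with no $K_{3,t}$-minor.
The next lemma is a statement of the same kind, and we give a direct proof.

\begin{lemma}\label{lem:chain}
Let $B$ be a piece and let $v\in A(B)$.
There is a path $Q$ in $B$, possibly a single vertex, such that $Q$ contains at least $e(v,B)/(2t)$ neighbors of $v$ and each end of $Q$ has a neighbor in $A(B)\setminus\{v\}$.
\end{lemma}

\begin{proof}
If $B$ is a single vertex, take $Q=B$.
Otherwise, form $H$ from $B$ by adding a new vertex $p$ adjacent to every vertex of $B$ that has a neighbor in $A(B)\setminus\{v\}$.
The graph $H-p=B$ is connected.
For $x\in V(B)$, Fact~\ref{fact:three} shows that each component of $B-x$ has a neighbor in $A(B)\setminus\{v\}$, so $H-x$ is connected.
Hence $H$ is 2-connected.

Choose an edge $pz$ and an $st$-numbering of $H$ from $p$ to $z$, and direct every edge toward its later end.
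For distinct vertices $x$ and $y$, write $x\prec y$ if there is a directed path from $x$ to $y$.
This is a partial order with least element $p$ and greatest element $z$.

Suppose that some set $R$ of $2t-1$ neighbors of $v$ in $B$ is an antichain; note that $p,z\notin R$.
Let
\[
X=\{x: x\prec r\text{ for some }r\in R\}\qquad\text{and}\qquad Y=\{y: r\prec y\text{ for some }r\in R\}.
\]
The sets $X$, $Y$, and $R$ are pairwise disjoint because $R$ is an antichain.
Every vertex of $X$ is reached from $p$ by a directed path within $X$, and every vertex of $Y$ reaches $z$ by a directed path within $Y$.
Thus $H[X]$ and $H[Y]$ are connected, and $Y\subseteq V(B)$.
Every vertex of $R$ has a neighbor in $X$ and a neighbor in $Y$.

Now let $X'=(X\setminus\{p\})\cup(V(P)\setminus\{v\})$.
Every component of $G[X']$ contains a vertex of $P-v$, so there are at most two components.
Every vertex of $R$ has a neighbor in $X'$, so some $t$ vertices of $R$ have a neighbor in the same component.
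These $t$ vertices, together with that component, $Y$, and $\{v\}$, form a $K_{3,t}$-minor, a contradiction.

By Dilworth's theorem, some chain contains at least $e(v,B)/(2t-2)$ neighbors of $v$.
This chain lies on a directed path from $p$ to $z$.
Deleting $p$ from that path gives $Q$, since both ends of the remaining path are adjacent to $p$ in $H$.
\end{proof}

\begin{lemma}\label{lem:far}
Let $B$ be a piece and let $v\in A(B)$.
\begin{itemize}
\item[(a)] For every $x\in A(B)\setminus\{v\}$, we have $e(v,B)\le4t\dist(v,x)$.
\item[(b)] We have $e(v,B)\le4t\spn(A(B)\setminus\{v\})$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q$ be the path given by Lemma~\ref{lem:chain}.
For $x\in A(B)\setminus\{v\}$, take a shortest path from $x$ to $Q$ in $G[V(B)\cup\{x\}]$.
Continue along $Q$ in a direction that passes through at least half of the neighbors of $v$ on $Q$.
The result is a path $Q_x$ from $x$ to an end of $Q$ such that $Q_x-x$ lies in $B$ and contains at least $e(v,B)/(4t)$ neighbors of $v$.

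Follow $Q_x$ to its last neighbor of $v$ and then step to $v$.
This is a detour from $x$ to $v$, and Fact~\ref{fact:detour} gives (a).

For (b), let $u_1,u_2\in A(B)\setminus\{v\}$ be neighbors of the first and last vertex of $Q$, respectively.
If $u_1\ne u_2$, then $u_1Qu_2$ is a detour.
If $u_1=u_2$, then by Fact~\ref{fact:three} there is a vertex $x\in A(B)\setminus\{v,u_1\}$, and $Q_x$ followed by $u_1$ is a detour.
In both cases the detour has its ends in $A(B)\setminus\{v\}$ and has at least $e(v,B)/(4t)$ internal vertices, so Fact~\ref{fact:detour} applies.
\end{proof}

\begin{corollary}\label{cor:span}
Let $B$ be a piece.
\begin{itemize}
\item[(a)] If $X\subseteq A(B)$ and $|X|\ge2$, then $e(X,B)\le8t\spn(X)$.
\item[(b)] If $A(B)=X\cup Y$ with $X$ and $Y$ nonempty, then $e(B)\le12t(\spn(X)+\spn(Y))$.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), order $X$ along $P$ and apply Lemma~\ref{lem:far}(a) to each $v\in X$, taking $x$ to be next to $v$ in this order.
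Each distance between consecutive vertices of $X$ is used at most twice, and these distances sum to $\spn(X)$.

For (b), if $X=\{v\}$, then $A(B)\setminus\{v\}\subseteq Y$, so $e(X,B)\le4t\spn(Y)$ by Lemma~\ref{lem:far}(b).
Together with (a), this gives $e(X,B)\le8t\spn(X)+4t\spn(Y)$ whatever the size of $X$.
Add the symmetric bound for $e(Y,B)$.
\end{proof}

\subsection{Pieces Meeting Two Segments}

\begin{lemma}\label{lem:overlap}
If $I$ and $J$ are disjoint segments, then
\[
\sum_{B\text{ meets }J}\spn(A(B)\cap I)\le t|I|.
\]
\end{lemma}

\begin{proof}
Let each piece $B$ that meets $J$ send charge $1$ to every edge of $I$ lying between two vertices of $A(B)\cap I$.
The total charge sent is the sum on the left.
If an edge $xy$ receives charge from $t$ pieces, then these pieces, together with $J$ and the two components of $I-xy$, form a $K_{3,t}$-minor.
Thus every edge of $I$ receives charge less than $t$.
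\end{proof}

\begin{lemma}\label{lem:two}
Let $I$ and $J$ be disjoint segments.
The sum of $e(B)$ over the pieces $B$ that meet both $I$ and $J$ and satisfy $A(B)\subseteq I\cup J$ is at most $12t^2(|I|+|J|)$.
\end{lemma}

\begin{proof}
Apply Corollary~\ref{cor:span}(b) to each such piece with $X=A(B)\cap I$ and $Y=A(B)\cap J$.
Then apply Lemma~\ref{lem:overlap} to $(I,J)$ and to $(J,I)$.
\end{proof}

\begin{lemma}\label{lem:localdeg}
If $I$ is a segment and $v\in I$, then $\ell_I(v)\le8t^2|I|$.
\end{lemma}

\begin{proof}
Consider the pieces local to $I$ that have $v$ as an attachment.
Fewer than $t$ of them meet two components of $I-v$, since $G$ has no $K_{3,t}$-minor.
By Lemma~\ref{lem:far}(b), these contribute at most $4t^2|I|$ to $\ell_I(v)$.
For each remaining piece $B$, the set $A(B)\setminus\{v\}$ lies in one component $I'$ of $I-v$, and $e(v,B)\le4t\spn(A(B)\cap I')$.
By Lemma~\ref{lem:overlap} with $J=\{v\}$, the pieces belonging to $I'$ contribute at most $4t^2|I'|$.
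Summing over the components $I'$ completes the proof.
\end{proof}

\subsection{Pieces Meeting Many Segments}

The last lemma of this section uses a standard contraction and clique-counting argument; see, for example, Ossona de Mendez, Oum, and Wood~\cite{OOW}.
Let $\rho=\rho(t)$ be the constant in Mader's theorem, and set $\beta=4\rho^3t$.

\begin{lemma}\label{lem:count}
Let $I_1,\dots,I_m$ be pairwise disjoint segments, and call a piece \emph{wide} if it meets at least three of them.
\begin{itemize}
\item[(a)] There are at most $\rho m$ pairs $\{I_i,I_j\}$ such that some piece meets exactly these two of the $m$ segments.
\item[(b)] There are at most $\beta m$ pairs $(B,I_i)$ such that $B$ is wide and meets $I_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a graph $M$ with vertex set $\{I_1,\dots,I_m\}$ \emph{realizable} if its edges can be assigned distinct pieces so that each piece meets both ends of its edge.
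Contracting the segments and these pieces shows that $M$ is a minor of $G$, so $M$ has at most $\rho m$ edges.
The pairs in (a) form a realizable graph, which proves (a).

For (b), let $M$ have as many edges as possible among the graphs that are realizable using only wide pieces, and fix such an assignment.
If a wide piece is unassigned, then by maximality the segments that it meets are pairwise adjacent in $M$.
In particular, it meets all three vertices of a triangle of $M$.
Every subgraph of $M$ has a vertex of degree at most $2\rho$, so $M$ has at most $\binom{2\rho}{2}m\le2\rho^2m$ triangles.
Fewer than $t$ pieces meet any three given segments.
Hence the number $b$ of wide pieces is at most $(\rho+2\rho^2t)m$.

The pairs in (b) are the edges of a bipartite minor of $G$ on $m+b$ vertices.
Their number is at most $\rho(m+b)\le\rho(1+\rho+2\rho^2t)m\le\beta m$.
\end{proof}

\section{No $K_{3,t}$-Minor}\label{sec:minor}

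This section proves Theorem~\ref{thm:main}(a).
We give a more detailed statement, since its first conclusion is needed in Section~\ref{sec:genus}.

\begin{theorem}\label{thm:minor}
For every $t\ge3$, there are constants $\eta=\eta(t)$ and $c_t$ with the following property.
Let $G$ be a 3-connected graph with no $K_{3,t}$-minor, let $P$ be a longest path of $G$, and let $1\le k\le|P|$.
Then $P$ has a segment $W$ on $k$ vertices such that
\begin{itemize}
\item[(i)] the weight of $W$ is at most $\ell(W)+\eta k$, and
\item[(ii)] for every $j\in\{1,\dots,k\}$, the $j$th largest degree on $W$ is at most $c_tk/j$.
\end{itemize}
\end{theorem}

\begin{proof}
With $\rho$ and $\beta$ as in Lemma~\ref{lem:count}, define
\[
\gamma=24\rho t^2+8\beta t,\qquad\lambda=8t^2+1,\qquad\alpha=4\lambda(\beta+\gamma),\qquad\eta=8\rho+16\alpha\beta+4\gamma.
\]
We first measure how much local degree is lost when a segment is cut into parts.

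\begin{claim}\label{clm:partition}
Suppose that a segment $U$ is partitioned into $m$ segments, each with at most $s$ vertices, and let $I(v)$ be the part containing $v$.
There is a set $X\subseteq U$ with $|X|\le\beta m$ such that
\[
\sum_{v\in U\setminus X}\bigl(\ell_U(v)-\ell_{I(v)}(v)\bigr)\le\gamma ms.
\]
\end{claim}

\begin{proof}
The difference $\ell_U(v)-\ell_{I(v)}(v)$ counts the edges from $v$ to pieces that are local to $U$ and meet at least two parts.
In particular, it is nonnegative.
By Lemmas~\ref{lem:count}(a) and~\ref{lem:two}, the pieces that meet exactly two parts account for at most $\rho m\cdot24t^2s$ such edges in total.

By Lemma~\ref{lem:count}(b), there are at most $\beta m$ pairs $(B,I)$ such that $B$ meets at least three parts, one of which is $I$.
If $A(B)\cap I$ is a single vertex, place that vertex in $X$.
Otherwise, $e(I,B)\le8ts$ by Corollary~\ref{cor:span}(a).
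Thus $|X|\le\beta m$, and these pieces account for at most $8\beta tms$ edges at vertices outside $X$.
\end{proof}

\begin{claim}\label{clm:tail}
For every segment $U$ and every real $D>0$, at most $\alpha|U|/D$ vertices $v\in U$ satisfy $\ell_U(v)\ge D$.
\end{claim}

\begin{proof}
If $D<\lambda$, then the bound exceeds $|U|$.
If $D>8t^2|U|$, then there is no such vertex by Lemma~\ref{lem:localdeg}.
In the remaining case let $s=\lfloor D/\lambda\rfloor$, so that $1\le s\le|U|$ and $s\ge D/(2\lambda)$.
Partition $U$ into
\[
m=\lceil|U|/s\rceil\le2|U|/s\le4\lambda|U|/D
\]
segments with at most $s$ vertices each, and apply Claim~\ref{clm:partition}.
If $\ell_U(v)\ge D$, then Lemma~\ref{lem:localdeg} gives $\ell_U(v)-\ell_{I(v)}(v)\ge\lambda s-8t^2s=s$.
Hence at most $\gamma m$ such vertices lie outside $X$.
Their total number is at most $(\beta+\gamma)m\le\alpha|U|/D$.
\end{proof}

\begin{claim}\label{clm:window}
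Some segment $W$ on $k$ vertices satisfies $\sum_{v\in W}(d(v)-\ell_W(v))\le\eta k$.
\end{claim}

\begin{proof}
Let $q=\lfloor|P|/k\rfloor$, so $q\ge1$ and $|P|<2qk$.
Partition $P$ into $q$ segments on $k$ vertices, called \emph{windows}, and at most one shorter segment.
This partition has at most $2q$ parts.
Let $X$ be the set given by Claim~\ref{clm:partition} for this partition, with $U=P$ and $s=k$.

Call a window \emph{clean} if all of its vertices satisfy $\ell_P(v)<4\alpha k$.
By Claim~\ref{clm:tail}, at most $|P|/(4k)<q/2$ vertices violate this inequality.
Thus more than $q/2$ windows are clean.

Every piece is local to $P$.
Hence, for a vertex $v$ in a window $W$,
\[
d(v)-\ell_W(v)=|N(v)\cap V(P)|+\bigl(\ell_P(v)-\ell_W(v)\bigr),
\]
where $N(v)$ is the neighborhood of $v$.
Sum this identity over all vertices of all clean windows.
The first terms contribute at most $2\rho|P|\le4\rho qk$.
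The second terms contribute at most $2\beta q\cdot4\alpha k$ from the vertices in $X$, because the windows are clean, and at most $2\gamma qk$ from the other vertices.
The total is at most $(4\rho+8\alpha\beta+2\gamma)qk=\eta kq/2$.
Therefore, some clean window contributes at most $\eta k$.
\end{proof}

The segment $W$ from Claim~\ref{clm:window} satisfies (i).
Let $D$ be its $j$th largest degree.
At least $j$ vertices of $W$ have degree at least $D$, and each of them satisfies $\ell_W(v)\ge D/2$ or $d(v)-\ell_W(v)\ge D/2$.
By Claims~\ref{clm:tail} and~\ref{clm:window},
\[
j\le\frac{2\alpha k}{D}+\frac{2\eta k}{D}.
\]
This gives (ii) with $c_t=2(\alpha+\eta)$.
\end{proof}

\section{Bounded Euler Genus}\label{sec:genus}

This section proves Theorem~\ref{thm:main}(b).
The weight bound from Section~\ref{sec:minor} already has the right order, and we now show that the coefficient of $k\log_2k$ can be taken to be $3$ on every surface.

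\begin{theorem}\label{thm:genus}
For every $g\ge0$, there is a constant $c'_g$ with the following property.
Let $G$ be a 3-connected graph of Euler genus at most $g$, let $P$ be a longest path of $G$, and let $1\le k\le|P|$.
Then $P$ has a segment on $k$ vertices of weight at most $3k\log_2k+c'_gk$.
\end{theorem}

\begin{proof}
By Euler's formula, a bipartite graph with $n\ge3$ vertices and Euler genus at most $g$ has at most $2n-4+2g$ edges.
Hence $G$ has no $K_{3,t}$-minor for $t=2g+3$, and the results of Sections~\ref{sec:config} and~\ref{sec:minor} apply.
Let $W$ be the segment given by Theorem~\ref{thm:minor}.
It remains to bound $\ell(W)$.

For positive integers $x$, let $f(x)=x\log_2x$.
This function is nonnegative and increasing, and it satisfies $f(x)+f(y)\le f(x+y)$.
For a segment $I$, let $G_I$ be the subgraph consisting of the path $I$, the pieces local to $I$, and the edges between these pieces and $I$.
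Our main task is to prove that
\begin{equation}\label{eq:planar}
\ell(I)\le3f(|I|)+48t|I|\qquad\text{whenever $G_I$ is planar.}
\end{equation}

Let $I=v_1\dots v_n$, and suppose that $G_I$ is planar.
If $n\le2$, then no piece is local to $I$, so assume that $n\ge3$.
Until \eqref{eq:planar} is proved, we consider only pieces local to $I$.

Embed $G_I$ in the sphere and cut the sphere open along $I$.
This gives a closed disk bounded by a cycle $C$ that has one copy of each of $v_1$ and $v_n$ and two copies of every other vertex of $I$.
The pieces lie inside the disk, and each edge from a piece to $v_i$ now ends at one copy of $v_i$.
Let $G'$ be the resulting plane graph, with outer cycle $C$.
The neighbors of a piece on $C$ are its \emph{corners}.

Partition $V(C)$ into two paths $C_1$ and $C_2$, where $C_1$ consists of copies of $v_1,\dots,v_{n-1}$ and $C_2$ consists of copies of $v_2,\dots,v_n$.
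Distances along either path agree with distances along $P$.
A piece is \emph{two-sided} if it has corners on both $C_1$ and $C_2$, and \emph{one-sided} otherwise.

\begin{claim}\label{clm:twosided}
The sum of $e(B)$ over the two-sided pieces is at most $48tn$.
\end{claim}

\begin{proof}
For $i\in\{1,2\}$, let $X_i(B)$ be the set of vertices of $I$ whose copy on $C_i$ is a corner of $B$.
Then $A(B)=X_1(B)\cup X_2(B)$.
An edge $xy$ of $C_1$ lies between corners on $C_1$ of at most two two-sided pieces.
Indeed, three such pieces would form a $K_{3,3}$-minor of $G'$ with $C_2$ and the two components of $C_1-xy$.
Thus the sum of $\spn(X_1(B))$ over the two-sided pieces is at most $2n$, and the same holds for $X_2(B)$.
The claim follows from Corollary~\ref{cor:span}(b).
\end{proof}

Next, consider a piece $B$ whose corners all lie on $C_1$.
Let $u_1,\dots,u_r$ be its corners in order along $C_1$.
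We identify them with the attachments of $B$, so $r\ge3$.
The \emph{hull} of $B$ is the subpath of $C_1$ from $u_1$ to $u_r$.
The \emph{gaps} of $B$ are the subpaths from $u_i$ to $u_{i+1}$ for $1\le i<r$.
Let $a_1,\dots,a_{r-1}$ be the lengths of the gaps, let $S=S_B$ be their sum, and define
\[
\Phi(B)=f(S)-\sum_{i=1}^{r-1}f(a_i).
\]

\begin{claim}\label{clm:corner}
With indices taken modulo $r$, the distance between any two of $u_{i-1}$, $u_i$, and $u_{i+1}$ is at least $e(u_i,B)$.
\end{claim}

\begin{proof}
Let $H$ be the plane graph formed by $C$, $B$, and the edges between them, after suppressing the vertices of $C$ that are not corners of $B$.
Its outer cycle is $u_1\dots u_r$.

We check that $H$ is 3-connected.
Let $Z$ be a set of at most two vertices.
If $Z$ avoids $B$, then $H-Z$ is connected because every corner has a neighbor in $B$.
Otherwise, $Z$ contains at most one corner, so the remaining corners induce a connected graph.
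By Fact~\ref{fact:three}, each component of $B-Z$ is adjacent to one of these corners, so $H-Z$ is again connected.

It follows that $H-u_i$ is 2-connected, so its outer face is bounded by a cycle.
This cycle contains all neighbors of $u_i$, as well as the path $u_{i+1}u_{i+2}\dots u_{i-1}$ through all other corners.
The rest of the cycle is a path $Q$ from $u_{i-1}$ to $u_{i+1}$ whose internal vertices lie in $B$ and include all $e(u_i,B)$ neighbors of $u_i$ in $B$.
Thus $Q$ is a detour in $G$.
Following $Q$ from either end to the last neighbor of $u_i$ in $B$ and then stepping to $u_i$ gives two more detours.
Each of the three has at least $e(u_i,B)$ internal vertices, so Fact~\ref{fact:detour} gives the claim.
\end{proof}

\begin{claim}\label{clm:entropy}
We have $e(B)\le\frac32\Phi(B)$.
\end{claim}

\begin{proof}
Let $M=a_p$ be the largest gap length.
By Claim~\ref{clm:corner}, $e(u_i,B)\le a_{i-1}$ for $2\le i\le p$, and $e(u_i,B)\le a_i$ for $p<i<r$.
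Hence $u_2,\dots,u_{r-1}$ together send at most $S-M$ edges to $B$.
The same claim gives $e(u_1,B)\le\min\{a_1,S-a_1\}\le S-M$, and likewise $e(u_r,B)\le S-M$.
Thus $e(B)\le3(S-M)$.

It now suffices to show that $\Phi(B)\ge2S(1-\mu)$, where $\mu=M/S$.
Suppose first that $\mu\le\frac12$.
Then $\Phi(B)=\sum_ia_i\log_2(S/a_i)\ge-S\log_2\mu$.
The convex function $-\log_2x$ agrees with $2(1-x)$ at $x=\frac12$ and $x=1$, so it is at least $2(1-x)$ for $0<x\le\frac12$.

Suppose instead that $\mu>\frac12$.
Combining all gaps other than $a_p$ gives
\[
\Phi(B)\ge f(S)-f(M)-f(S-M)=S\bigl(-\mu\log_2\mu-(1-\mu)\log_2(1-\mu)\bigr).
\]
The expression in parentheses is concave in $\mu$, equals $1$ at $\mu=\frac12$, and tends to $0$ as $\mu\to1$.
It is therefore at least $2(1-\mu)$ on this interval.
\end{proof}

\begin{claim}\label{clm:telescope}
The sum of $\Phi(B)$ over the pieces with all corners on $C_1$ is at most $f(n)$.
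\end{claim}

\begin{proof}
Let $B$ and $B'$ be two such pieces.
The piece $B'$ lies in one inner face of the graph formed by $C$, $B$, and the edges between them.
Hence its corners lie on one arc of $C$ between cyclically consecutive corners of $B$.
So either the hull of $B'$ lies in a gap of $B$, or no corner of $B'$ is an internal vertex of the hull of $B$.
The same holds with $B$ and $B'$ exchanged.

If the second alternative holds in both directions, then the two hulls are edge-disjoint.
Indeed, if they shared an edge, then each would contain the other, and the second corner of $B'$ would be internal to the hull of $B$.
Thus any two hulls are edge-disjoint, or one lies in a gap of the other piece.

We show by induction on $z\ge1$ that, for every subpath $Z$ of $C_1$ with $z$ edges, the sum of $\Phi(B)$ over the pieces with hull in $Z$ is at most $f(z)$.
This is clear if there are no such pieces.
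Otherwise, let $B_1,\dots,B_m$ be those whose hulls do not lie in a gap of another such piece.
Their hulls are pairwise edge-disjoint, and every other hull in $Z$ lies in exactly one gap of some $B_i$.
Each piece has at least two gaps, so each of these gaps has fewer than $z$ edges.
By induction and the definition of $\Phi$, the piece $B_i$ and the pieces in its gaps together contribute at most $f(S_{B_i})$.
Finally, $\sum_if(S_{B_i})\le f(z)$.
Taking $Z=C_1$ proves the claim.
\end{proof}

Claims~\ref{clm:corner}--\ref{clm:telescope} hold for $C_2$ by symmetry.
Thus the one-sided pieces contribute at most $2\cdot\frac32f(n)$ to $\ell(I)$.
Together with Claim~\ref{clm:twosided}, this proves \eqref{eq:planar}.

We now return to $W$ and subdivide it in rounds, starting with the single segment $W$ in round~$0$.
In each round, every current segment $I$ with $G_I$ nonplanar is split into segments $I'$ and $I''$ with $\lfloor|I|/2\rfloor$ and $\lceil|I|/2\rceil$ vertices.
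By Lemma~\ref{lem:two},
\[
\ell(I)\le\ell(I')+\ell(I'')+12t^2|I|.
\]
A segment that is split has at least three vertices, so each of its parts has at most $\frac23|I|$ vertices.
Hence a segment split in round $i$ has at most $(2/3)^ik$ vertices.
The graphs $G_I$ for disjoint segments $I$ are vertex-disjoint subgraphs of $G$, so at most $g$ segments are split in each round.

The process ends with a partition $\mathcal I$ of $W$ into segments $I$ with $G_I$ planar.
By \eqref{eq:planar},
\[
\ell(W)\le\sum_{I\in\mathcal I}\bigl(3f(|I|)+48t|I|\bigr)+12t^2gk\sum_{i\ge0}\left(\frac23\right)^i\le3k\log_2k+(48t+36gt^2)k.
\]
By Theorem~\ref{thm:minor}(i), the result holds with $c'_g=48t+36gt^2+\eta(t)$.
\end{proof}

\section{Stacked Triangulations}\label{sec:lower}

This section proves Theorem~\ref{thm:main}(c).
We use the iterated stacking construction of Moon and Moser~\cite{MM} and their count of the vertices that a path can visit at each step.
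A lower bound of order $k\log k$ is already due to Fabrici and Jendrol'~\cite{FJ98}; the calculation below gives the constant $\frac32$ and a bound on each individual degree.
All triangulations here are simplicial, and hence 3-connected.

\begin{theorem}\label{thm:lower}
Let $T_0$ be a triangulation of a closed surface.
For $i\ge0$, form $T_{i+1}$ from $T_i$ by placing a new vertex in each face and joining it to the three vertices of that face.
Let $k\ge1$ and $h=\lfloor\log_2k\rfloor$.
Then $T_h$ contains a $k$-path.
Moreover, every $k$-path in $T_h$ has weight at least $\frac32k\log_2k$, and its $j$th largest degree is at least $\frac{3k}{4j}$ for every $j\in\{1,\dots,k\}$.
\end{theorem}

\begin{proof}
Each step doubles the degree of every existing vertex.
Thus a vertex of $T_i$ has degree at least $3\cdot2^{h-i}$ in $T_h$.
In particular, the neighbors of a vertex of $T_0$ span a cycle of length at least $3\cdot2^h>k$, so $T_h$ contains a $k$-path.

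Let $Q$ be any $k$-path in $T_h$, and let $n_i=|V(Q)\cap V(T_i)|$.
For $i<h$, deleting $V(T_i)$ from $Q$ leaves at most $n_i+1$ subpaths.
Each lies inside one face of $T_i$, so it contains at most one vertex of $T_{i+1}$.
Hence $n_{i+1}+1\le2(n_i+1)$.
Since $n_h=k$, we have
\begin{equation}\label{eq:levels}
n_i\ge(k+1)2^{i-h}-1\qquad\text{for }0\le i\le h.
\end{equation}

A vertex that first appears in $T_s$ has degree at least $3\cdot2^{h-s}=3+3\sum_{i=s}^{h-1}2^{h-i-1}$.
By \eqref{eq:levels}, the weight of $Q$ is at least
\[
3k+3\sum_{i=0}^{h-1}2^{h-i-1}n_i\ \ge\ 3k+\frac32h(k+1)-3(2^h-1)\ \ge\ 3k+\frac32hk-3\cdot2^h.
\]
Write $2^h=\theta k$, where $\frac12<\theta\le1$.
The last expression equals
\[
\frac32k\log_2k+k\left(3+\frac32\log_2\theta-3\theta\right).
\]
The term in parentheses is concave in $\theta$ and vanishes at $\theta=\frac12$ and $\theta=1$, so it is nonnegative.
This proves the bound on the weight.

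Finally, fix $j$ and let $i=\lfloor\log_2\frac{k+1}{j+1}\rfloor$, so $0\le i\le h$.
By \eqref{eq:levels}, $Q$ contains at least $j$ vertices of $T_{h-i}$.
Each of them has degree at least $3\cdot2^i\ge\frac{3(k+1)}{2(j+1)}\ge\frac{3k}{4j}$.
\end{proof}

\section{Conclusion and Future Work}

We showed that $w(k)=\Theta(k\log k)$, and that this order of growth persists for 3-connected graphs on any fixed surface or with no $K_{3,t}$-minor.
Our upper bounds find the required path inside an arbitrary longest path.
In particular, if a longest path of a 3-connected planar graph has $L$ vertices, then the average degree of its vertices is at most $3\log_2L+O(1)$, and only $O(L/D)$ of them have degree at least $D$.

We did not determine the leading constant in Corollary~\ref{cor:planar}.
The factor of two between our bounds arises because the proof of Theorem~\ref{thm:genus} treats the two sides of the path independently.
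Closing this gap seems to require rerouting the path through pieces on both sides at once, and we ask whether $w(k)=(\frac32+o(1))k\log_2k$.
We also made no effort to optimize the linear term, so the quadratic bounds of~\cite{FHJ,FJ97} remain better for small $k$.

\end{document}
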